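\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\dom}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\oD}{\overline{\mathcal D}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Cross-diffusion systems under a sharp noise condition]{Global martingale
solutions for volume-filling cross-diffusion systems under a sharp condition
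on the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Stochastic cross-diffusion systems with volume filling and an entropy structure
are studied. If the diffusion matrix is normally elliptic on the closed Gibbs
simplex, global martingale solutions with values in the simplex exist for all
initial data if and only if the noise is tangent to the faces and the drift does
not point outwards. Noise and drift are merely continuous, and no relation
between them and the entropy is assumed. The proof rests on the fact that a
Moreau envelope with a variable metric turns any entropy of such a system into
one that is twice differentiable up to the boundary. For degenerate diffusion
matrices, existence is shown under a one-sided bound on the entropy production.
For the Boltzmann entropy, this admits noise that vanishes like a square root at
the faces, and for every degenerate matrix, existence can fail with any smaller
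exponent. The results apply to Maxwell--Stefan systems with any number of
species and to a biofilm model.
\end{abstract}

\maketitle

\section{Introduction}

The volume fractions of a mixture are nonnegative and add up to one. In
cross-diffusion models, these bounds usually cannot be obtained from a maximum
principle. They follow instead from the boundedness-by-entropy method
\cite{BDPS10,Jue15}, which uses a convex function whose gradient blows up at the
boundary of the state space. Dhariwal, Huber, J\"ungel, Kuehn, and Neam\c{t}u
\cite{DHJKN} carried this method over to equations with multiplicative noise,
provided that the noise compensates the singularities of the entropy. In this
paper, we determine when such a compensation is needed. It is not needed if the
system is parabolic up to the boundary of the state space. For the Boltzmann
entropy, it cannot be dispensed with in any other case.

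\subsection{Model equations}

We consider the It\^o equation
\begin{equation}\label{1.eq}
  \mathrm{d}u-\diver(A(u)\na u)\dd t
  = b(t,x,u)\dd t+\sum_{k=1}^\infty\sigma^k(t,x,u)\dd W_k(t)
  \quad\mbox{in }\dom,\ 0<t<T,
\end{equation}
for $u=(u_1,\ldots,u_n)$ in a bounded domain $\dom\subset\R^d$, together with
\begin{equation}\label{1.bic}
  A(u)\na u\cdot\nu=0\quad\mbox{on }\pa\dom,\qquad u(0)=u^0\quad\mbox{in }\dom.
\end{equation}
Here $\nu$ is the outer normal and the $W_k$ are independent real Wiener
processes. The solvent fraction is $u_{n+1}=1-\sum_{i=1}^nu_i$, and $u$ has to
stay in the closure of the Gibbs simplex
$\DD=\{u\in\R^n:u_1,\ldots,u_{n+1}>0\}$. The matrix $A(u)$ need not be symmetric
or positive semidefinite. We suppose instead that $h''(u)A(u)$ is positive
definite for a convex entropy density $h$. The main example is the Boltzmann
entropy
$$
  h_B(u)=\sum_{i=1}^{n+1}u_i\log u_i .
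$$
Formally, It\^o's formula gives
\begin{equation}\label{1.ei}
  \frac{\mathrm{d}}{\mathrm{d}t}\E\int_\dom h(u)\dd x
  +\E\int_\dom\na u:h''(u)A(u)\na u\dd x=\E\int_\dom\LL h\dd x,
\end{equation}
where
$$
  \LL h:=b\cdot h'(u)+\frac12\sum_{k=1}^\infty\sigma^k\cdot h''(u)\sigma^k .
$$
The difficulty is that $h'$ and $h''$ are unbounded near $\pa\DD$.

The closest earlier result is \cite[Theorem 3]{DHJKN}. It gives global
martingale solutions for $d\le3$ and finite-dimensional Stratonovich noise
$\sigma(u)$. Besides the deterministic hypotheses, it requires that $\sigma$ has
bounded derivatives (Assumption (A4) there), that the terms in which $\sigma$
meets $h'$ and $h''$ are bounded (A6), and that a certain regularization of $h$
is compatible with $A$ (A7). Huber and J\"ungel \cite{HuJu24} corrected the proof
by means of a regularization of the entropy variable due to Braukhoff, Huber, and
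J\"ungel \cite{BHJ}. The paper \cite{BHJ} treats the
Shigesada--Kawasaki--Teramoto model. It also imposes an interaction condition
between entropy and noise, which its authors single out as their most restrictive
hypothesis, and it admits noise of size $u_i^\alpha$ for $1/2\le\alpha\le1$.
Conservative noise for that model, which we do not consider, is studied in
\cite{Hub25}.

For stochastic differential equations, by contrast, the viability of a polyhedron
is characterized by a geometric condition on its faces, in which no entropy
appears \cite{Mil95}. Criteria of the same kind hold for semilinear SPDEs
\cite{CES13,Tap}. We show that this geometric condition also characterizes the
solvability of \eqref{1.eq}--\eqref{1.bic} when $A$ does not degenerate.

Our main tool is a second entropy with bounded Hessian. Such ``glued'' entropies
were introduced by Braukhoff, Raithel, and Zamponi \cite{BRZ22} to prove partial
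regularity for deterministic systems, and Geltner, Heitzinger, and J\"ungel
\cite{GHJ26} used them for weak--strong uniqueness. Those constructions modify
functions of a single variable. They need a singular part of the form
$\sum_ih_i(u_i)$ and matching conditions on the entries of $A$. We give a
different construction, which works for an arbitrary entropy and under a
condition on $A$ that is also necessary.

\subsection{Notation and stochastic framework}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of $L^2(\dom)$, also for vector-valued functions. We set
$Q_T=\dom\times(0,T)$, $\osc h=\max_{\oD}h-\min_{\oD}h$, and
$$
  \KK=\{v\in L^2(\dom;\R^n):v(x)\in\oD\mbox{ for a.e.\ }x\in\dom\}.
$$
The set $\KK$ is convex and weakly compact. Let $H_N$ be the space of
$\R^n$-valued polynomials on $\dom$ of degree at most $N$, and let $\Pi_N$ be the
$L^2$-orthogonal projection onto $H_N$. We fix an orthonormal basis $(e_l)$ of
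$L^2(\dom;\R^n)$ whose linear span is $\bigcup_NH_N$. For Lipschitz domains, this
span is dense in $H^1(\dom;\R^n)$.

The faces of the simplex are $\Gamma_i=\{u\in\oD:u_i=0\}$, $i=1,\ldots,n+1$. Note
that $\dist(u,\Gamma_i)\le Cu_i$ on $\oD$. The linear part of $u\mapsto u_i$ is
denoted by $\pi_i$, so that $\pi_i(z)=z_i$ for $i\le n$ and
$\pi_{n+1}(z)=-\sum_{j=1}^nz_j$. For $i=1,\ldots,n+1$ we put $b_i=\pi_i(b)$ and
$\sigma_i=(\pi_i(\sigma^k))_{k\in\N}\in\ell^2$. Then
\begin{equation}\label{1.hB}
  y\cdot h_B''(u)z=\sum_{i=1}^{n+1}\frac{\pi_i(y)\pi_i(z)}{u_i},\qquad
  \LL h_B=\sum_{i=1}^{n+1}\bigg(b_i\log u_i+\frac{|\sigma_i|^2}{2u_i}\bigg).
\end{equation}

A stochastic basis is a probability space with a complete right-continuous
filtration. A Wiener process $W=(W_k)_{k\in\N}$ on it is a sequence of independent
real Wiener processes with respect to this filtration. We often write $b(u)$ and
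$\sigma^k(u)$, omitting $t$ and $x$.

\subsection{Assumptions and main results}

We use the following hypotheses, where $d,n\ge1$ and $T>0$ are arbitrary.
\begin{itemize}
\item[(H1)] Domain: $\dom\subset\R^d$ is a bounded Lipschitz domain.
\item[(H2)] Initial datum: $u^0$ is a $\KK$-valued random variable.
\item[(H3)] Diffusion matrix: $A:\oD\to\R^{n\times n}$ is Lipschitz continuous.
\item[(H4)] Drift and noise: $b$ and $\sigma=(\sigma^k)_{k\in\N}$ are continuous
on $[0,T]\times\overline\dom\times\oD$, with values in $\R^n$ and
$\ell^2(\N;\R^n)$, respectively.
\item[(H5)] Entropy density: $h\in C^2(\DD)\cap C^0(\oD)$ is convex,
$h':\DD\to\R^n$ is bijective, and there is $c_h>0$ such that
$$
  z\cdot h''(u)A(u)z\ge c_h|z|^2\quad\mbox{for }u\in\DD,\ z\in\R^n.
$$
\end{itemize}
Hypothesis (H5) is the weakest case $m=0$ of Assumption (A5) in \cite{DHJKN}.
Following Amann \cite{Ama93}, we call $A$ {\em normally elliptic on} $\oD$ if all
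eigenvalues of $A(u)$ have positive real part for every $u\in\oD$. For $u\in\DD$
this follows from (H5), so it is a condition on $\pa\DD$ only.

\begin{definition}[Martingale solution]\label{def}
A martingale solution to \eqref{1.eq}--\eqref{1.bic} consists of a stochastic
basis, a Wiener process $W$, and a progressively measurable $\KK$-valued process
$u$ with weakly continuous paths such that $u(0)$ has the law of $u^0$,
\begin{equation}\label{1.energy}
  \E\int_0^T\|\na u\|^2\dd t<\infty,
\end{equation}
and, for every $\phi\in H^1(\dom;\R^n)$, almost surely for all $t\in[0,T]$,
\begin{align}
  \langle u(t),\phi\rangle&=\langle u(0),\phi\rangle
  -\int_0^t\langle A(u)\na u,\na\phi\rangle\dd s
  +\int_0^t\langle b(u),\phi\rangle\dd s \nonumber\\
  &\quad+\sum_{k=1}^\infty\int_0^t\langle\sigma^k(u),\phi\rangle\dd W_k.
  \label{1.weak}
\end{align}
Solutions on other time intervals are defined in the same way.
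\end{definition}

This is the solution class of \cite{DHJKN}, with the bounds on $u$ included.

\begin{theorem}[Normally elliptic systems]\label{thm.main}
Let (H1) and (H3)--(H5) hold, and let $A$ be normally elliptic on $\oD$. The
following statements are equivalent.
\begin{itemize}
\item[\rm(i)] For $i=1,\ldots,n+1$ and all $(t,x)\in[0,T]\times\overline\dom$,
\begin{equation}\label{1.N}
  \sigma_i(t,x,u)=0\quad\mbox{and}\quad b_i(t,x,u)\ge0\quad\mbox{for }u\in\Gamma_i.
\end{equation}
\item[\rm(ii)] For every initial time $t_0\in[0,T)$ and every initial datum
satisfying (H2), there is a martingale solution on $[t_0,T]$.
\item[\rm(iii)] For every initial time $t_0\in[0,T)$ and every deterministic
constant initial datum in $\oD$, there is a martingale solution on $[t_0,T]$.
\end{itemize}
In this case, the solutions can be chosen such that
\begin{equation}\label{1.est}
  \E\int_{t_0}^T\|\na u\|^2\dd t\le C\big(1+T\sup(|b|+|\sigma|^2)\big),
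\end{equation}
where $C$ depends only on $\dom$, $A$, and $h$.
\end{theorem}

Without normal ellipticity, an upper bound on $\LL h$ is sufficient.

\begin{theorem}[General systems]\label{thm.gen}
Let (H1), (H2), (H4), and (H5) hold, let $A$ be continuous on $\oD$, and suppose
that $\LL h\le K$ on $[0,T]\times\overline\dom\times\DD$ for some $K\ge0$. Then
there is a martingale solution to \eqref{1.eq}--\eqref{1.bic}, and it satisfies
$$
  c_h\E\int_0^T\|\na u\|^2\dd t\le|\dom|(\osc h+KT).
$$
\end{theorem}

The next theorem shows that normal ellipticity cannot be removed from Theorem
\ref{thm.main}, and it identifies the critical exponent in the degenerate case.

\begin{theorem}[Degenerate systems]\label{thm.deg}
Let (H1) and (H3) hold, and let (H5) hold with $h=h_B$.
\begin{itemize}
\item[\rm(a)] If (H2) and (H4) hold and if $|\sigma_i|\le Cu_i^{1/2}$ and
$b_i\ge-Cu_i$ for $i=1,\ldots,n+1$, then there is a martingale solution to
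\eqref{1.eq}--\eqref{1.bic}.
\item[\rm(b)] Suppose that $A$ is not normally elliptic on $\oD$, and let
$0<\alpha<1/2$. Then there are $u^*\in\pa\DD$, a drift with $b_i\ge-Cu_i$, and a
noise
$$
  \sigma^1=r(t,x)\dist(u,\pa\DD)^\alpha\,\xi,\qquad \sigma^k=0\ \mbox{ for }k\ge2,
$$
with $\xi\in\R^n$, such that (H4) and \eqref{1.N} hold, but there is no
martingale solution with $u^0\equiv u^*$ on any interval $[0,T']$, $0<T'\le T$.
This remains true if \eqref{1.energy} is weakened to
$\int_0^{T'}\|\na u\|^2\dd t<\infty$ almost surely.
\end{itemize}
\end{theorem}

For the Boltzmann entropy, condition \eqref{1.N} therefore guarantees existence
for all continuous coefficients {\em if and only if} $A$ is normally elliptic on
$\oD$. By Lemma \ref{lem.spec} below, this means that $\det A\neq0$ on $\pa\DD$.
For the equation of \cite{DHJKN} we obtain the following statement.

\begin{corollary}[Stratonovich noise]\label{coro}
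Let (H1), (H3), and (H5) hold, let $\sigma\in C^1(\oD;\ell^2(\N;\R^n))$, and
consider $\mathrm{d}u-\diver(A(u)\na u)\dd t=\sum_k\sigma^k(u)\circ\mathrm{d}W_k$
with \eqref{1.bic}. Assume either that $A$ is normally elliptic on $\oD$, or that
$h=h_B$ and $\sigma'$ is Lipschitz continuous. If $\sigma_i=0$ on $\Gamma_i$ for
$i=1,\ldots,n+1$, then a martingale solution exists for every initial datum
satisfying (H2). In the normally elliptic case, the converse holds as well.
\end{corollary}

\begin{remark}[Comparison with earlier results]\rm
For Stratonovich noise of class $C^1$, Assumption (A6) of \cite{DHJKN} implies
that $\LL h$ is bounded. Thus Theorem \ref{thm.gen} contains
\cite[Theorem 3]{DHJKN}. It dispenses with (A7), with the restriction on $d$,
with the finite dimension of the noise, and, in the It\^o form, with all
Lipschitz conditions. Its proof is a variant of the method of \cite{BHJ,HuJu24}.
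The principal new results are Theorem \ref{thm.main}, in which $\LL h$ may be
unbounded from above, Theorem \ref{thm.deg}(b), and Proposition \ref{prop.g}.
\qed
\end{remark}

\begin{remark}[Limitations]\rm
We make no claim about uniqueness. Theorem \ref{thm.deg}(b) is proved only for
the Boltzmann entropy. Its noise depends on $(t,x)$, and it does not exclude
solutions in a class where $\na u\notin L^2$. For a degenerate matrix with an
arbitrary entropy, we do not know whether \eqref{1.N} is sufficient when $b$ and
$\sigma$ are Lipschitz functions of $u$ alone.
\qed
\end{remark}

\subsection{Key ideas}

The proofs consist of four steps.

{\em Step 1: Galerkin approximation.} We discretize the entropy variable
$w=h'(u)$ rather than $u$. This is a finite-dimensional form of the
regularization in \cite{BHJ}. The approximate solutions take values in $\DD$ by
construction and satisfy \eqref{1.ei} as an inequality. A compactness lemma then
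gives Theorem \ref{thm.gen}.

{\em Step 2: A smooth entropy.} Normal ellipticity yields symmetric positive
definite matrices $P(u)$ such that $A(u)P(u)$ is positive definite. We take the
Moreau envelope \cite{Mor65} of $h$ in the metric $(\delta P(u))^{-1}$. In
essence, this replaces $(h'')^{-1}$ by $(h'')^{-1}+\delta P$, which is a gain of
order $\delta$ in the mobility matrix. The price is that $h''$ and $A$ are
evaluated at different points. Since $h$ is continuous on $\oD$, their distance
is $o(\sqrt\delta)$, and this is just enough to absorb the error. We obtain an
entropy $g\in C^2(\oD)$, for which $\LL g$ is trivially bounded.

{\em Step 3: The constraint.} The function $g$ does not confine $u$ to the
simplex. However, $h_B''A$ turns out to be bounded from below, whatever the
original entropy is. Hence $g+\eta h_B$ satisfies (H5) for small $\eta>0$. We
apply Theorem \ref{thm.gen} with this entropy to approximations of $b$ and
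$\sigma$, and we let $\eta\to0$.

{\em Step 4: Nonexistence.} Near a point where $A$ degenerates, a noise that
oscillates rapidly in $x$ hardly changes $u$ in $L^2$. The gradients that it
creates are damped only weakly, so $\na u$ fails to be square integrable.

Steps 1--3 are carried out in Section \ref{sec.ex} and Step 4 in Section
\ref{sec.deg}. Section \ref{sec.examples} contains examples, and the appendix
contains an It\^o formula.

\section{Existence analysis}\label{sec.ex}

By (H5), $c_h|z|^2\le|h''(u)z|\,|A(u)z|$, so $h''$ is uniformly positive
definite. Therefore $U:=(h')^{-1}:\R^n\to\DD$ is a $C^1$ diffeomorphism, and
$U'=h''(U)^{-1}$ is bounded. The convex conjugate
$h^*(w)=\max_{v\in\oD}(v\cdot w-h(v))=U(w)\cdot w-h(U(w))$ is of class $C^2$,
with $(h^*)'=U$.

\subsection{Stochastic Galerkin approximation}

\begin{lemma}\label{lem.gal}
Let the assumptions of Theorem \ref{thm.gen} hold and let $N\in\N$. There are a
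stochastic basis, a Wiener process $W$, and a continuous adapted $H_N$-valued
process $w$ with the following properties. Put $u=U(w)$ and $v=\Pi_Nu+w/N$. Then
$v(0)$ has the law of $\Pi_Nu^0$,
\begin{equation}\label{2.gal}
  \mathrm{d}\langle v,\phi\rangle
  =\big(-\langle A(u)\na u,\na\phi\rangle+\langle b(u),\phi\rangle\big)\dd t
  +\sum_{k=1}^N\langle\sigma^k(u),\phi\rangle\dd W_k\quad\mbox{for }\phi\in H_N,
\end{equation}
and, for $t\in[0,T]$,
\begin{equation}\label{2.galest}
  \frac1{2N}\E\|w(t)\|^2+c_h\E\int_0^t\|\na u\|^2\dd s\le|\dom|(\osc h+KT).
\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi(w)=\int_\dom h^*(w)\dd x+\|w\|^2/(2N)$ is $C^2$ and strongly
convex on $H_N$, with gradient $\Phi'(w)=\Pi_NU(w)+w/N$. Hence $\Phi'$ is a $C^1$
diffeomorphism of $H_N$ with a Lipschitz continuous inverse $v\mapsto w(v)$. As
$U'$ is bounded, \eqref{2.gal} is a stochastic differential equation for $v$
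whose coefficients are continuous and grow at most linearly. The law of
$\Pi_Nu^0$ has bounded support. By Skorokhod's existence theorem
\cite[Chap.~IV, Theorems 2.3 and 2.4]{IkWa89}, there is a global weak solution
with this initial law and with $\E\sup_t\|v(t)\|^2<\infty$. We enlarge the basis
so that it also carries the $W_k$ with $k>N$.

The convex conjugate $\Phi^*$ of $\Phi$ on $H_N$ is $C^2$. With $w=w(v)$ and
$u=U(w)$, it satisfies
$$
  \Phi^*(v)=\int_\dom h(u)\dd x+\frac{\|w\|^2}{2N},\qquad (\Phi^*)'(v)=w=h'(u),
  \qquad(\Phi^*)''(v)=\Phi''(w)^{-1}.
$$
For $f\in L^2(\dom;\R^n)$, pointwise maximization under the integral gives
\begin{align*}
  \langle\Pi_Nf,\Phi''(w)^{-1}\Pi_Nf\rangle
  &=\max_{\phi\in H_N}\bigg(\int_\dom\big(2f\cdot\phi
  -\phi\cdot h''(u)^{-1}\phi\big)\dd x-\frac{\|\phi\|^2}{N}\bigg)\\
  &\le\int_\dom f\cdot h''(u)f\dd x.
\end{align*}
We apply It\^o's formula to $\Phi^*(v)$ and use this inequality with
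$f=\sigma^k(u)$. The stochastic integral has mean zero, and the terms of $\LL h$
with $k>N$ are nonnegative. Thus
$$
  \E\Phi^*(v(t))+\E\int_0^t\int_\dom\na u:h''(u)A(u)\na u\dd x\dd s
  \le\E\Phi^*(\Pi_Nu^0)+KT|\dom|.
$$
The inequality $u^0\cdot w-h^*(w)\le h(u^0)$ shows that
$\Phi^*(\Pi_Nu^0)\le\int_\dom h(u^0)\dd x$. Now (H5) yields \eqref{2.galest}.
\end{proof}

\subsection{Tightness and convergence}

The following lemma will be used three times. The stochastic integral is
identified by the method of \cite{BrOn07}.

\begin{lemma}\label{lem.comp}
Let (H1), (H2), and (H4) hold, and let $A$ be continuous on $\oD$. For $N\in\N$,
let $u^{(N)}$ be a progressively measurable $\KK$-valued process on a stochastic
basis with a Wiener process $W^{(N)}$, and let $v^{(N)}$ be an
$\mathcal F_0$-measurable $L^2(\dom;\R^n)$-valued random variable. Suppose that
$v^{(N)}\to u^0$ in law and that $\E\int_0^T\|\na u^{(N)}\|^2\dd t\le M$. Let
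$Y_l^{(N)}(t)$ be the right-hand side of \eqref{1.weak} with $(u(0),u,W,\phi)$
replaced by $(v^{(N)},u^{(N)},W^{(N)},e_l)$, and suppose that
\begin{equation}\label{2.defect}
  \lim_{N\to\infty}\E\int_0^T
  \big|\langle u^{(N)},e_l\rangle-Y_l^{(N)}\big|^2\dd t=0\quad\mbox{for all }l.
\end{equation}
Then a subsequence of $(u^{(N)})$ converges in law in $L^2(Q_T)$ to a martingale
solution $u$ of \eqref{1.eq}--\eqref{1.bic}, and
$\E\int_0^T\|\na u\|^2\dd t\le M$.
\end{lemma}

\begin{proof}
{\em Step 1: Tightness.} Fix $l$. The two Lebesgue integrals in $Y_l^{(N)}$ are
bounded in $L^2(\Omega;H^1(0,T))$. The stochastic integral, which we call
$M_l^{(N)}$, has an integrand that is bounded in $\ell^2$. Hence
$\E|M_l^{(N)}(t)-M_l^{(N)}(s)|^p\le C_{l,p}|t-s|^{p/2}$ for all $p\ge2$. By
Kolmogorov's criterion, $(Y_l^{(N)})_N$ is tight in $C^0([0,T])$. By
\eqref{2.defect}, $(\langle u^{(N)},e_l\rangle)_N$ is tight in $L^2(0,T)$, and so
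$(\Pi_Lu^{(N)})_N$ is tight in $L^2(Q_T)$ for each $L$. Since $H^1(\dom)$ embeds
compactly into $L^2(\dom)$, we have $\|I-\Pi_L\|_{H^1\to L^2}\to0$, and therefore
$$
  \lim_{L\to\infty}\sup_N\E\|(I-\Pi_L)u^{(N)}\|^2_{L^2(Q_T)}=0.
$$
It follows that $(u^{(N)})$ is tight in $L^2(Q_T)$.

{\em Step 2: Convergence.} The random variables
$$
  \big(v^{(N)},\,u^{(N)},\,\|\na u^{(N)}\|_{L^2(Q_T)},\,(Y_l^{(N)})_l,\,W^{(N)}\big)
$$
are tight in the Polish space
$L^2(\dom)\times L^2(Q_T)\times\R\times C^0([0,T])^\N\times C^0([0,T])^\N$. By
Skorokhod's representation theorem, we may assume that a subsequence is defined on
one probability space and converges almost surely. Denote the limits of the first
two and the last two components by $v$, $u$, $(Y_l)$, and $W$. The third component
converges as well, so $\na u^{(N)}\rightharpoonup\na u$ weakly in $L^2(Q_T)$
almost surely. Fatou's lemma gives the asserted bound.

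By \eqref{2.defect}, $\langle u(t),e_l\rangle=Y_l(t)$ for a.e.\ $t$. As $\KK$ is
weakly compact and the $Y_l$ are continuous, $u$ has a weakly continuous
$\KK$-valued representative for which this holds for all $t$. Then $u(0)=v$ has
the law of $u^0$. Moreover, $u$ is progressively measurable for the augmented
filtration generated by $((Y_l),W)$.

{\em Step 3: Identification.} The functions $A(u^{(N)})$, $b(u^{(N)})$, and
$\sigma(u^{(N)})$ are uniformly bounded and converge strongly in $L^2(Q_T)$ almost
surely. Consequently, for each $t$, $M_l^{(N)}(t)$ converges almost surely to
$$
  M_l(t):=Y_l(t)-Y_l(0)+\int_0^t\langle A(u)\na u,\na e_l\rangle\dd s
  -\int_0^t\langle b(u),e_l\rangle\dd s.
$$
Consider the processes $W_k$, $W_jW_k-\delta_{jk}t$, $M_l$, and
$$
  M_l^2-\int_0^t\sum_k\langle\sigma^k(u),e_l\rangle^2\dd s,\qquad
  M_lW_k-\int_0^t\langle\sigma^k(u),e_l\rangle\dd s.
$$
Their counterparts with index $N$ have bounded moments of all orders, and their
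increments over $[s,t]$ are orthogonal to every bounded continuous function of
$((Y_l^{(N)}),W^{(N)})|_{[0,s]}$. By uniform integrability, this passes to the
limit. Hence all these processes are continuous martingales. By L\'evy's theorem,
$W$ is a Wiener process. The martingale
$M_l-\sum_k\int_0^\cdot\langle\sigma^k(u),e_l\rangle\dd W_k$ has zero quadratic
variation, so it vanishes. This is \eqref{1.weak} for $\phi=e_l$, and the general
case follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.gen}]
Let $u^{(N)}$, $w^{(N)}$, and $v^{(N)}$ be the processes $u$, $w$ and the random
variable $v(0)$ from Lemma \ref{lem.gal}. If $e_l\in H_N$, then \eqref{2.gal}
gives
$$
  \langle u^{(N)}(t),e_l\rangle-Y_l^{(N)}(t)=-\frac1N\langle w^{(N)}(t),e_l\rangle
  -\sum_{k>N}\int_0^t\langle\sigma^k(u^{(N)}),e_l\rangle\dd W_k.
$$
The first term has second moment $O(1/N)$ by \eqref{2.galest}. The second moment
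of the last term tends to zero because the range of $\sigma$ is compact in
$\ell^2$. Thus Lemma \ref{lem.comp} applies.
\end{proof}

\subsection{An entropy that is smooth up to the boundary}

We write $g\in C^2(\oD)$ if $g$ is $C^2$ in a neighborhood of $\oD$.

\begin{proposition}\label{prop.g}
Let (H3) and (H5) hold. Then $A$ is normally elliptic on $\oD$ if and only if
there are $g\in C^2(\oD)$ and $c_g>0$ such that $g''(u)$ is positive definite and
\begin{equation}\label{2.g}
  z\cdot g''(u)A(u)z\ge c_g|z|^2\quad\mbox{for all }u\in\oD,\ z\in\R^n.
\end{equation}
\end{proposition}

\begin{proof}
If $g$ exists, then $A(u)$ is coercive for the inner product defined by $g''(u)$,
so its eigenvalues have positive real parts. Conversely, let $A$ be normally
elliptic on $\oD$. In what follows, $0<\delta\le1$, and the constants $c,C>0$ do
not depend on $\delta$ or $u$.

{\em Step 1: The metric.} For $u_0\in\oD$, the matrix
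$P_0=4\int_0^\infty e^{-sA(u_0)}e^{-sA(u_0)^\top}\dd s$ is symmetric and positive
definite, and $A(u_0)P_0+P_0A(u_0)^\top=4I$. Hence $y\cdot A(u)P_0y\ge|y|^2$ for
all $y$ and all $u\in\oD$ near $u_0$. A partition of unity yields a smooth
function $P$ on $\R^n$, with symmetric positive definite values, such that
\begin{equation}\label{2.P}
  y\cdot A(u)P(u)y\ge|y|^2\quad\mbox{for }u\in\oD,\ y\in\R^n.
\end{equation}

{\em Step 2: The envelope.} For $u\in\R^n$, define
$$
  g(u)=\max_{w\in\R^n}\Psi(u,w),\qquad
  \Psi(u,w)=u\cdot w-h^*(w)-\frac\delta2\,w\cdot P(u)w.
$$
The function $\Psi$ is $C^2$ and strongly concave in $w$. Its maximizer $w=w(u)$
is characterized by
\begin{equation}\label{2.uv}
  u=v+\delta P(u)w,\qquad\mbox{where }v:=U(w)\in\DD.
\end{equation}
Put $H=h''(v)$ and $S=H^{-1}+\delta P(u)$, and define the matrix $J$ by
$Jz=z-\delta(\pa_zP(u))w$, where $\pa_z$ is the derivative in the direction $z$.
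Then $\Psi_{ww}=-S$ and $\Psi_{wu}=J$. By the implicit function theorem, $w$ is
$C^1$ with $w'=S^{-1}J$. Since $g'(u)=\Psi_u(u,w(u))$, we conclude that
$g\in C^2(\R^n)$ and
\begin{equation}\label{2.hess}
  g''(u)=J^\top S^{-1}J+\Psi_{uu},\qquad |\Psi_{uu}|\le C\delta|w|^2
  \quad\mbox{for }u\in\oD.
\end{equation}

{\em Step 3: Smallness of $\delta|w|^2$.} Let $u\in\oD$. By convexity, $w=h'(v)$,
and \eqref{2.uv},
$$
  c\delta|w|^2\le\delta\,w\cdot P(u)w=h'(v)\cdot(u-v)\le h(u)-h(v).
$$
As $h$ is bounded, $\delta|w|^2\le C$, and so
$|u-v|\le C\delta|w|\le C\sqrt\delta$. We insert this in the same inequality and
use the uniform continuity of $h$. This gives numbers $\theta_\delta$, with
$\theta_\delta\to0$ as $\delta\to0$, such that
\begin{equation}\label{2.small}
  \delta|w|^2\le\theta_\delta^2,\qquad
  |u-v|+|J-I|\le C\theta_\delta\sqrt\delta\qquad\mbox{for all }u\in\oD.
\end{equation}
For small $\delta$, the matrix $J$ is invertible, and by (H3),
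\begin{equation}\label{2.E}
  JA(u)J^{-1}=A(v)+E,\qquad|E|\le C\theta_\delta\sqrt\delta.
\end{equation}

{\em Step 4: Coercivity.} Given $z\in\R^n$, put $\zeta=Jz$, $y=S^{-1}\zeta$, and
$q=H^{-1}y$. Then $\zeta=q+\delta P(u)y$. With $\Xi:=|q|^2+\delta|y|^2$, we have
$|z|^2\le C|\zeta|^2\le C\,\Xi$. By \eqref{2.E},
\begin{align*}
  z\cdot J^\top S^{-1}JA(u)z&=y\cdot(A(v)+E)\zeta\\
  &=q\cdot HA(v)q+\delta\,y\cdot A(v)P(u)y+y\cdot E\zeta.
\end{align*}
The first term is at least $c_h|q|^2$ by (H5). For small $\delta$, the second one
is at least $\delta|y|^2/2$ by \eqref{2.P}, \eqref{2.small}, and (H3). The third
one satisfies
$$
  |y\cdot E\zeta|\le C\theta_\delta\big(\sqrt\delta|y|\big)|\zeta|
  \le C\theta_\delta\,\Xi.
$$
Together with \eqref{2.hess} and \eqref{2.small}, this shows that
$$
  z\cdot g''(u)A(u)z\ge\big(\min\{c_h,\tfrac12\}-C\theta_\delta
  -C\theta_\delta^2\big)\Xi.
$$
Thus \eqref{2.g} holds if $\delta$ is small enough. Finally, the matrix
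$Q=g''A+A^\top g''$ is positive definite, and so is
$g''=\int_0^\infty e^{-sA^\top}Qe^{-sA}\dd s$.
\end{proof}

\subsection{The diffusion matrix on the faces}

The next lemma derives from (H5) the left-eigenvector condition known from the
theory of invariant regions \cite{CCS77}. Normal ellipticity is not needed here.

\begin{lemma}\label{lem.face}
Let (H3) and (H5) hold. For $i=1,\ldots,n+1$ and $u\in\Gamma_i$, there is
$a_i(u)\ge0$ such that $\pi_i(A(u)z)=a_i(u)\pi_i(z)$ for all $z\in\R^n$.
Moreover, there is $C_B>0$ such that
\begin{equation}\label{2.hBA}
  z\cdot h_B''(u)A(u)z\ge-C_B|z|^2\quad\mbox{for }u\in\DD,\ z\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
Let $u^*$ lie in the relative interior of $\Gamma_i$. Choose affine coordinates
$(y_1,\ldots,y_n)$ centered at $u^*$ with $y_n=u_i$, and let
$B_\rho=(-\rho,\rho)^{n-1}\times(0,\rho)$. For small $\rho$, we have
$B_{2\rho}\subset\DD$. By convexity, $|\pa_jh|\le\osc h/\rho$ on $B_\rho$ for
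$j<n$, and hence
$$
  \int_{B_\rho}\sum_{j<n}\pa_j^2h\dd y<\infty.
$$
Since $h':\DD\to\R^n$ is a homeomorphism, $|h'|\to\infty$ at $\pa\DD$. Therefore
$\pa_nh\to-\infty$ as $y_n\downarrow0$ in $B_\rho$, and
$\int_{B_\rho}\pa_n^2h\dd y=\infty$. So there is a point $v_\rho\in B_\rho$ at
which $\sum_{j<n}\pa_j^2h\le\rho\,\pa_n^2h$. As $h''$ is positive definite, the
bilinear forms $h''(v_\rho)/\pa_n^2h(v_\rho)$ converge to $\pi_i\otimes\pi_i$ as
$\rho\to0$. Passing to the limit in $z\cdot h''(v_\rho)A(v_\rho)z\ge0$, we find
that
$$
  \pi_i(z)\,\pi_i(A(u^*)z)\ge0\quad\mbox{for all }z\in\R^n.
$$
By continuity, this holds for all $u^*\in\Gamma_i$. A linear form whose product
with $\pi_i$ is nonnegative is a nonnegative multiple of $\pi_i$, which proves the
first claim. By (H3) and $\dist(u,\Gamma_i)\le Cu_i$, we also have
$\pi_i(z)\pi_i(A(u)z)\ge-Cu_i|z|^2$ on $\oD$. Now \eqref{2.hBA} follows from
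\eqref{1.hB}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

Let $g$ be given by Proposition \ref{prop.g}. After a shift in time, we may take
$t_0=0$. It is clear that (ii) implies (iii).

{\em Step 1: (i) implies (ii).} For $0<\eta\le c_g/(2C_B)$, the function
$h_\eta=g+\eta h_B$ is strictly convex, and $h_\eta''A\ge c_g/2$ by \eqref{2.g}
and \eqref{2.hBA}. For each $w\in\R^n$, the function $h_\eta(u)-w\cdot u$ has a
unique minimizer in $\oD$. This minimizer lies in $\DD$, because $h_B$ has slope
$-\infty$ along every segment from $\pa\DD$ into $\DD$. Hence
$h_\eta':\DD\to\R^n$ is bijective, and $h_\eta$ satisfies (H5) with the constant
$c_g/2$.

Let $\chi_m(s)=\min\{1,ms\}$, and for $i=1,\ldots,n+1$ put
$$
  \widehat b_i=b_i^+-\chi_m(u_i)b_i^-,\qquad
  \widehat\sigma_i=\chi_m(u_i)\sigma_i,
$$
$$
  b_{(m),i}=\widehat b_i-u_i\sum_{j=1}^{n+1}\widehat b_j,\qquad
  \sigma_{(m),i}=\widehat\sigma_i-u_i\sum_{j=1}^{n+1}\widehat\sigma_j.
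$$
The quantities in the second line sum to zero over $i$, so they are the components
of coefficients $b_{(m)}$ and $\sigma_{(m)}$ satisfying (H4). By \eqref{1.N}, the
continuous functions $b_i^-$ and $\sigma_i$ vanish on $\Gamma_i$. Hence
$b_{(m)}\to b$ and $\sigma_{(m)}\to\sigma$ uniformly. Furthermore,
$$
  |b_{(m)}|\le C|b|,\quad|\sigma_{(m)}|\le C|\sigma|,\quad
  b_{(m),i}\ge-C_mu_i,\quad|\sigma_{(m),i}|\le C_mu_i.
$$
Let $\LL_m$ be the operator associated with $b_{(m)}$ and $\sigma_{(m)}$. Then
$\LL_mg\le C\sup(|b|+|\sigma|^2)$, and \eqref{1.hB} gives $\LL_mh_B\le K_m$ for
some $K_m>0$. We choose $0<\eta_m\le\min\{1,c_g/(2C_B)\}$ with $\eta_mK_mT\le1$.
Theorem \ref{thm.gen}, applied with the entropy $h_{\eta_m}$, provides martingale
solutions $u^{(m)}$ for the coefficients $b_{(m)}$, $\sigma_{(m)}$. They satisfy
\eqref{1.est} with a constant independent of $m$. The uniform convergence of the
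coefficients and It\^o's isometry give \eqref{2.defect}, with
$v^{(m)}=u^{(m)}(0)$. Lemma \ref{lem.comp} now yields (ii) and \eqref{1.est}.

{\em Step 2: (iii) implies (i).} Let $p\in\Gamma_i$, and let $u$ be a solution
with $u(0)\equiv p$. We apply Lemma \ref{lem.ito} to
$g(u)-g(p)-g'(p)\cdot(u-p)$, which is bounded from below by $c|u-p|^2$, and obtain
\begin{equation}\label{2.short}
  \E\|u(t)-p\|^2+\E\int_0^t\|\na u\|^2\dd s\le Ct.
\end{equation}
Let $0\le\phi\in C_c^\infty(\dom)$. We split $A(u)=A(p)+(A(u)-A(p))$ and integrate
by parts in the first part. Then \eqref{2.short} gives
$$
  \E\bigg|\int_0^t\langle\pi_i(A(u)\na u),\na\phi\rangle\dd s\bigg|
  \le C\E\int_0^t\|u-p\|(1+\|\na u\|)\dd s\le Ct^{3/2}.
$$
By \eqref{1.weak}, \eqref{2.short}, and the uniform continuity of $b$ and
$\sigma$, it follows that
$$
  0\le\langle u_i(t),\phi\rangle=t\langle b_i(0,\cdot,p),\phi\rangle
  +\sum_k\langle\pi_i(\sigma^k(0,\cdot,p)),\phi\rangle W_k(t)+R_1(t)+R_2(t),
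$$
where $\E|R_1(t)|=o(t)$, $\E R_2(t)=0$, and $\E R_2(t)^2=o(t)$ as $t\to0$. Taking
expectations, we see that $\langle b_i(0,\cdot,p),\phi\rangle\ge0$ and that
$\E|\langle u_i(t),\phi\rangle|=O(t)$. The Gaussian sum over $k$ therefore has
first absolute moment $o(\sqrt t)$, so all its coefficients vanish. As $\phi$,
$p$, and the initial time are arbitrary, \eqref{1.N} follows by continuity.
\qed

\section{Degenerate diffusion matrices}\label{sec.deg}

Theorem \ref{thm.deg}(a) follows from Theorem \ref{thm.gen} and \eqref{1.hB},
since $b_i\log u_i\le Cu_i|\log u_i|$ and $|\sigma_i|^2/u_i$ are bounded from
above.

\begin{proof}[Proof of Corollary \ref{coro}]
The It\^o form has the continuous drift $b=\frac12\sum_k(\sigma^k)'(u)\sigma^k(u)$.
Suppose that $\sigma_i=0$ on $\Gamma_i$. Then each $\sigma^k$ is tangent to
$\Gamma_i$, so on this face $b_i$ is a sum of tangential derivatives of the
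vanishing functions $\pi_i(\sigma^k)$. Hence $b_i=0$ on $\Gamma_i$, and Theorem
\ref{thm.main} settles the normally elliptic case, including the converse. If
$\sigma'$ is Lipschitz continuous, then $|b_i|+|\sigma_i|\le Cu_i$, and Theorem
\ref{thm.deg}(a) applies.
\end{proof}

In the rest of this section, (H1), (H3), and (H5) hold with $h=h_B$.

\subsection{The spectrum at the boundary}

\begin{lemma}\label{lem.spec}
The matrix $A$ fails to be normally elliptic on $\oD$ if and only if there are $i$
and $u^*\in\Gamma_i$ such that $\pi_i(A(u^*)z)=0$ for all $z\in\R^n$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. For the converse, let $u\in\oD$,
$I=\{i:u_i=0\}$, and $Z=\bigcap_{i\in I}\ker\pi_i$. By Lemma \ref{lem.face}, $Z$
is invariant under $A(u)$, and the induced map on $\R^n/Z$ has the eigenvalues
$a_i(u)\ge0$, $i\in I$. For $z\in Z$, we use (H5) and \eqref{1.hB} at a point
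$v\in\DD$ and let $v\to u$. This gives
$$
  \sum_{i\notin I}\frac{\pi_i(z)\pi_i(A(u)z)}{u_i}\ge c_h|z|^2.
$$
Thus $A(u)|_Z$ is coercive for an inner product on $Z$, and its eigenvalues have
positive real parts. Normal ellipticity can only fail if some $a_i(u)$ is zero.
\end{proof}

We fix $i$ and $u^*$ as in the lemma. By (H3),
\begin{equation}\label{3.deg}
  |\pi_i(A(u)z)|\le C|u-u^*|\,|z|\quad\mbox{for }u\in\oD,\ z\in\R^n.
\end{equation}
Let $p$ be the barycenter of $\DD$, fix $\beta>3/(1-2\alpha)$, and set
$$
  b(t,u)=\beta t^{\beta-1}(p-u),\qquad
  \gamma(t)=u^*+(1-e^{-t^\beta})(p-u^*).
$$
Then $b_j\ge-Cu_j$ for all $j$, $\gamma'=b(t,\gamma)$, and $\gamma(0)=u^*$. For
$0\le t\le1$,
\begin{equation}\label{3.gamma}
  ct^\beta\le\dist(\gamma(t),\pa\DD)\le|\gamma(t)-u^*|\le Ct^\beta.
\end{equation}

\subsection{The problem without noise}

\begin{lemma}\label{lem.uniq}
With this drift and $\sigma=0$, every martingale solution with $u(0)\equiv u^*$
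equals $\gamma$.
\end{lemma}

\begin{proof}
Write $[f]=|\dom|^{-1}\E\int_\dom f\dd x$. Constant test functions show that
$[u(t)]=\gamma(t)$. Let $h_\delta(u)=\sum_{j=1}^{n+1}(u_j+\delta)\log(u_j+\delta)$
for $\delta>0$. The function
$$
  b\cdot h_\delta'(u)=\beta t^{\beta-1}\sum_{j=1}^{n+1}(p_j-u_j)\log(u_j+\delta)
$$
is concave in $u$. Therefore, Lemma \ref{lem.ito} and Jensen's inequality give
\begin{align}
  [h_\delta(u(t))]+\int_0^t[\na u:h_\delta''(u)A(u)\na u]\dd s
  &\le h_\delta(u^*)+\int_0^tb(s,\gamma)\cdot h_\delta'(\gamma)\dd s \nonumber\\
  &=h_\delta(\gamma(t)). \label{3.jensen}
\end{align}
The point $u^\delta\in\DD$ with components $(u_j+\delta)/(1+(n+1)\delta)$
satisfies $|u-u^\delta|\le C\delta$, and $h_\delta''(u)$ is a positive multiple of
$h_B''(u^\delta)$. By (H5) and (H3),
$$
  z\cdot h_\delta''(u)A(u)z\ge z\cdot h_\delta''(u)\big(A(u)-A(u^\delta)\big)z
  \ge-C|z|\sum_{j=1}^{n+1}\frac{\delta\,|\pi_j(z)|}{u_j+\delta}.
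$$
We take for $z$ the partial derivatives of $u$. Since $\na u_j=0$ a.e.\ on
$\{u_j=0\}$, the right-hand side tends to zero a.e.\ as $\delta\to0$, and it is
dominated by $C|\na u|^2$. Thus \eqref{3.jensen} yields
$[h_B(u(t))]\le h_B([u(t)])$. Strict convexity forces $u(t)=\gamma(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.deg}(b)}

Choose $\xi\in\R^n$ with $\pi_i(\xi)=1$, and put
$$
  \psi(u)=\dist(u,\pa\DD)^\alpha,\qquad
  \sigma^1(t,x,u)=t\cos(\lambda(t)x_1)\,\psi(u)\,\xi,
$$
where $\lambda:(0,\infty)\to[1,\infty)$ is a continuous function to be chosen.
With $\sigma^1=0$ at $t=0$, conditions (H4) and \eqref{1.N} hold for every such
$\lambda$. For $k\in\N$, let
$$
  t_k=4^{-k},\qquad I_k=[t_k,2t_k],\qquad\rho_k=t_k^\beta.
$$
In this proof, ``solution'' means a martingale solution on some interval $[0,T']$
with $u(0)\equiv u^*$, for which $\int_0^{T'}\|\na u\|^2\dd t$ is only required to
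be finite almost surely. For a solution, the stopping time
$$
  \tau=T'\wedge\inf\bigg\{t:\int_0^t\|\na u\|^2\dd s\ge1\bigg\}
$$
is almost surely positive.

{\em Step 1: Deterministic stability.} For a deterministic $\KK$-valued function
$v\in L^2(0,2t_k;H^1(\dom))$, set
$$
  D_l[v](t)=\langle v(t)-u^*,e_l\rangle
  +\int_0^t\big(\langle A(v)\na v,\na e_l\rangle-\langle b(v),e_l\rangle\big)\dd s.
$$
For each $k$, there is $L_k\in\N$ with the following property. If
$\int_0^{2t_k}\|\na v\|^2\dd t\le1$ and $\int_0^{2t_k}D_l[v]^2\dd t\le1/L_k$ for
all $l\le L_k$, then
\begin{equation}\label{3.close}
  \int_0^{2t_k}\|v-\gamma\|^2\dd t\le\frac{t_k\rho_k^2}{k}.
\end{equation}
Indeed, otherwise there is a sequence of functions that violate \eqref{3.close}
and satisfy the hypotheses of Lemma \ref{lem.comp} with $\sigma=0$. By that lemma
and Lemma \ref{lem.uniq}, a subsequence converges to $\gamma$ in $L^2$, which is a
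contradiction.

{\em Step 2: Choice of the frequency.} For $B>0$, the set
$\{\psi(v)\xi\cdot e_l:v\in\KK,\ \|\na v\|\le B\}$ is relatively compact in
$L^1(\dom)$ by Rellich's theorem. The Riemann--Lebesgue lemma holds uniformly on
compact sets, so
$$
  \omega_l(\Lambda,B):=\sup\bigg\{\bigg|\int_\dom\psi(v)\,\xi\cdot e_l
  \cos(\mu x_1)\dd x\bigg|:\mu\ge\Lambda,\ v\in\KK,\ \|\na v\|\le B\bigg\}
$$
tends to zero as $\Lambda\to\infty$. Suppose that $\lambda\ge\Lambda$ on
$(0,2t_k]$ and that $u$ is a solution with $T'>2t_k$. The set of times $s<\tau$
with $\|\na u(s)\|>B$ has measure at most $B^{-2}$. Hence, for $t\le2t_k$,
$$
  \E\big(1_{\{\tau>2t_k\}}D_l[u](t)^2\big)
  \le\E\int_0^{t\wedge\tau}\langle\sigma^1(u),e_l\rangle^2\dd s
  \le\omega_l(\Lambda,B)^2+\frac{C}{B^2}.
$$
We choose first $B$ and then $\Lambda$ large, and we use Markov's inequality and
Step 1. This gives a number $\Lambda_k$, independent of $\lambda$ and $u$, such
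that $\lambda\ge\Lambda_k$ on $(0,2t_k]$ implies
$$
  \Prob(\Omega_k)\ge\Prob(\tau>2t_k)-\frac1k,\qquad
  \Omega_k:=\{\tau>2t_k\mbox{ and \eqref{3.close} holds for }v=u\}.
$$
Now fix an increasing sequence $\lambda_k\ge\max\{\Lambda_k,\rho_k^{-2}\}$, and
let $\lambda$ be continuous and nonincreasing with $\lambda=\lambda_k$ on $I_k$.
Assume that a solution $u$ exists for this noise. Then $\Prob(\Omega_k)\to1$. From
now on, $k$ is large, and the constants do not depend on $k$.

{\em Step 3: An upper bound.} Fix $0\le\chi\in C_c^\infty(\dom)$ with
$\chi\not\equiv0$, and put
$$
  \phi=\chi\cos(\lambda_kx_1),\qquad Y=\lambda_k\langle u_i,\phi\rangle,\qquad
  q(t)=t\int_\dom\psi(u)\chi\cos^2(\lambda_kx_1)\dd x.
$$
On $I_k$, the weak formulation reads
$$
  \mathrm{d}Y=\lambda_k\big(-\langle\pi_i(A(u)\na u),\na\phi\rangle
  +\langle b_i,\phi\rangle\big)\dd t+\lambda_kq\dd W_1.
$$
Clearly $|Y|\le C\lambda_k$. An integration by parts shows that also
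$|Y|\le C(1+\|\na u\|)$, so $\int_{I_k}Y^2\dd t\le C_1$ on $\Omega_k$. With
$R=(4C_1/t_k)^{1/2}$, it follows that
\begin{equation}\label{3.Y}
  |\{t\in I_k:|Y(t)|>R\}|\le t_k/4\quad\mbox{on }\Omega_k.
\end{equation}
Let $G$ be a primitive of $R\arctan(y/R)$. Then $|G'|\le2R$ and $G''>0$, and
$G''\ge1/2$ on $[-R,R]$. We apply It\^o's formula to $G(Y)$ on $I_k$ and divide by
$\lambda_k^2$. By \eqref{3.deg} and $|\na\phi|\le C\lambda_k$,
$$
  \frac12\int_{I_k}G''(Y)q^2\dd t\le\frac{CR}{\lambda_k}
  +CR\int_{I_k}\|u-u^*\|\,\|\na u\|\dd t+\frac{|Z_k|}{\lambda_k},
$$
where $Z_k=\int_{I_k}G'(Y)q\dd W_1$. Since $\E Z_k^2\le CR^2t_k\le C$, the event
$\Omega_k'=\Omega_k\cap\{|Z_k|\le\rho_k^{-1}\}$ has probability tending to one. On
this event, \eqref{3.gamma} and \eqref{3.close} give
$\int_{I_k}\|u-u^*\|^2\dd t\le Ct_k\rho_k^2$, while
$\int_{I_k}\|\na u\|^2\dd t\le1$. As $\lambda_k\ge\rho_k^{-2}$ and
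$R\rho_k\le C$, we obtain
\begin{equation}\label{3.upper}
  \int_{I_k}G''(Y)q^2\dd t\le C\rho_k\quad\mbox{on }\Omega_k'.
\end{equation}

{\em Step 4: A lower bound.} On $\Omega_k$, inequality \eqref{3.close} shows that
$\|u(t)-\gamma(t)\|^2\le\rho_k^2k^{-1/2}$ for all $t\in I_k$ outside a set of
measure at most $t_kk^{-1/2}$. For these $t$, \eqref{3.gamma} and Chebyshev's
inequality give $\psi(u(t))\ge c\rho_k^\alpha$ outside a subset of $\dom$ of
measure at most $Ck^{-1/2}$. Since
$\int_\dom\chi\cos^2(\lambda_kx_1)\dd x\to\frac12\int_\dom\chi\dd x>0$, it follows
that $q(t)\ge ct_k\rho_k^\alpha$. Together with \eqref{3.Y}, this yields
$$
  \int_{I_k}G''(Y)q^2\dd t\ge c\,t_k^3\rho_k^{2\alpha}\quad\mbox{on }\Omega_k.
$$
Comparing with \eqref{3.upper}, we find that $t_k^3\le Ct_k^{\beta(1-2\alpha)}$
for all large $k$. This contradicts $\beta(1-2\alpha)>3$, so no solution exists.
\qed

\section{Examples}\label{sec.examples}

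The two models treated in \cite{DHJKN} lie on opposite sides of the alternative
given by Theorems \ref{thm.main} and \ref{thm.deg}.

\subsection{Maxwell--Stefan systems}

Let $n\ge1$ be arbitrary, and let $d_{ij}=d_{ji}\in[d_*,d^*]$ with $d_*>0$ be the
friction coefficients. The diffusion matrix is $A(u)=M(u)^{-1}$, where
$$
  \pi_i(M(u)z)=\sum_{j=1}^{n+1}d_{ij}\big(u_j\pi_i(z)-u_i\pi_j(z)\big),
  \qquad i=1,\ldots,n+1.
$$
We recall the known structure of this matrix \cite{JuSt13,BRZ22}. For $u\in\DD$,
$$
  y\cdot h_B''(u)M(u)z=\frac12\sum_{i,j=1}^{n+1}d_{ij}u_iu_j
  \bigg(\frac{\pi_i(y)}{u_i}-\frac{\pi_j(y)}{u_j}\bigg)
  \bigg(\frac{\pi_i(z)}{u_i}-\frac{\pi_j(z)}{u_j}\bigg),
$$
and the right-hand side equals $y\cdot h_B''(u)z$ if all $d_{ij}$ are one. Thus
$M(u)$ is self-adjoint for the inner product defined by $h_B''(u)$, with spectrum
in $[d_*,d^*]$. By continuity, the spectral bound holds on $\oD$. Hence $A$ is
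smooth and normally elliptic on $\oD$, and
$z\cdot h_B''Az\ge z\cdot h_B''z/d^*\ge|z|^2/d^*$.

By Theorem \ref{thm.main}, the stochastic Maxwell--Stefan system is solvable for
all initial data exactly when \eqref{1.N} holds. For instance, we may take $b=0$
and
$$
  \sum_k\sigma^k(u)\dd W_k=\big((u_iu_{n+1})^\alpha\dd W_i\big)_{i=1,\ldots,n}
$$
with any $\alpha>0$. The example in \cite{DHJKN} has $n=2$ and $\alpha=1$, in
Stratonovich form. For $\alpha<1/2$, the function $\LL h_B$ is unbounded from
above.

\subsection{Biofilm model}

Let $A_{ij}(u)=\delta_{ij}-u_i$. Then
$h_B''(u)A(u)=\operatorname{diag}(1/u_1,\ldots,1/u_n)$, so (H5) holds. However,
$\pi_{n+1}(A(u)z)=u_{n+1}\pi_{n+1}(z)$, so $A$ degenerates on $\Gamma_{n+1}$.
Theorem \ref{thm.deg}(a) gives solutions for the above noise with
$\alpha\ge1/2$. It also covers the Wright--Fisher noise
$$
  \sum_{j\neq i}\sqrt{u_iu_j}\dd W_{ij}\quad\mbox{in the $i$th equation},
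$$
where $W_{ij}=-W_{ji}$ and the $W_{ij}$ with $1\le i<j\le n+1$ are independent.
Indeed, $|\sigma_i|^2=u_i(1-u_i)$ in this case. By Theorem \ref{thm.deg}(b), the
exponent $1/2$ in Theorem \ref{thm.deg}(a) cannot be lowered for this model.

\appendix
\section{Technical results}

The following formula is of a standard type; compare \cite[Appendix A]{DHV16} for
periodic boundary conditions.

\begin{lemma}[It\^o formula]\label{lem.ito}
Let (H1) and (H4) hold, let $A$ be continuous on $\oD$, let $u$ be a martingale
solution, and let $g\in C^2(\oD)$. Then, for $t\in[0,T]$,
\begin{align*}
  \E\int_\dom g(u(t))\dd x&+\E\int_0^t\int_\dom\na u:g''(u)A(u)\na u\dd x\dd s\\
  &=\E\int_\dom g(u(0))\dd x+\E\int_0^t\int_\dom(\LL g)(s,x,u)\dd x\dd s.
\end{align*}
\end{lemma}

\begin{proof}
Let $P_\eps=e^{\eps\Delta}$ be the Neumann heat semigroup. It is symmetric and
Markovian, so it maps $\KK$ into itself. It is strongly continuous and contractive
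on $L^2(\dom)$ and on $H^1(\dom)$. On a bounded Lipschitz domain, it maps
$L^2(\dom)$ boundedly into $L^\infty(\dom)$ \cite[Theorem 2.4.4]{Dav89}. By the
semigroup property, its kernel therefore satisfies
$\sup_x\|p_\eps(x,\cdot)\|_{H^1(\dom)}<\infty$.

Testing \eqref{1.weak} with $p_\eps(x,\cdot)$ shows that $u_\eps=P_\eps u$ is, for
each fixed $x$, an It\^o process with values in $\oD$. We apply the
finite-dimensional It\^o formula to $g(u_\eps)$, take expectations, and integrate
over $x$:
\begin{align*}
  \E&\int_\dom\big(g(u_\eps(t))-g(u_\eps(0))\big)\dd x
  +\E\int_0^t\langle A(u)\na u,\na P_\eps g'(u_\eps)\rangle\dd s\\
  &=\E\int_0^t\int_\dom\bigg(P_\eps b(u)\cdot g'(u_\eps)+\frac12\sum_k
  P_\eps\sigma^k(u)\cdot g''(u_\eps)P_\eps\sigma^k(u)\bigg)\dd x\dd s.
\end{align*}
As $\eps\to0$, we have $u_\eps\to u$ in $L^2(\Omega\times(0,T);H^1(\dom))$. Since
$g''$ is bounded and continuous, $g'(u_\eps)$ and $P_\eps g'(u_\eps)$ converge to
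$g'(u)$ in the same space. The remaining integrands are bounded and converge in
measure, which finishes the proof.
\end{proof}

\end{document}
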